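\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[The Firmo--Rib\'on fixed point theorem]{A short proof of the Firmo--Rib\'on\\ fixed point theorem on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37E30, 37E45; Secondary: 37C25, 37C85, 55M20}
\keywords{Global fixed point, nilpotent group, rotation vector, Nielsen class}

\begin{abstract}
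Firmo and Rib\'on extended to nilpotent groups of diffeomorphisms the theorem of Franks on torus maps having an ergodic measure with zero rotation vector. We give a shorter proof of their result. The Thurston decomposition relative to the support of the measure, and the case analysis that comes with it, are replaced by the choice of a point with maximal stabilizer.
\end{abstract}

\maketitle

\section{Introduction}

On a closed surface with non-zero Euler characteristic, every action of a connected nilpotent Lie group has a global fixed point. This is due to Lima \cite{Li} in the abelian case and to Plante \cite{Pl} in general. Counterparts for discrete groups of $C^1$-diffeomorphisms were obtained in \cite{Bo,Ha,FHP1,FHP2} for abelian groups and in \cite{DFF,Ri1,Ri2} for nilpotent ones.

The torus $\T^2=\R^2/\Z^2$ acts freely on itself, so here a further hypothesis is needed. A natural one is expressed through rotation vectors. Let $\phi$ be a homeomorphism of $\T^2$ isotopic to the identity and let $f$ be a lift of $\phi$ to $\R^2$. Then $f$ commutes with the integer translations, and $f-Id$ descends to the torus. For a $\phi$-invariant Borel probability measure $\mu$ one sets
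\[ \rho_\mu(f)=\int_{\T^2}(f-Id)\,d\mu . \]
The class $\rho_\mu(\phi)$ of this vector in $\R^2/\Z^2$ is the same for all lifts.

\begin{teo}[Franks \cite{Fr}]\label{teo:franks}
If $\mu$ is ergodic and $\rho_\mu(\phi)=0$, then $\phi$ fixes a point.
\end{teo}

\noindent{\it Conventions.} The subscripts in $\Diff^1_0$ and $\Diff^1_+$ stand for ``$C^0$-isotopic to the identity'' and ``orientation-preserving''. We write $\pi:\R^2\to\T^2$ for the projection, $B(a,r)$ for an open Euclidean disc, and $\Fix(L)$ for the set of points fixed by every member of a family $L$ of maps.

\medskip

Our purpose is to give a simpler proof of the following generalization of Theorem \ref{teo:franks}.

\begin{teo}[Firmo--Rib\'on {\cite[Theorem 1.2]{FR}}]\label{teo:main}
Let $G\subset\Diff^1_0(\T^2)$ be a nilpotent group, generated by a normal subgroup $H$ and an element $\phi$. Let $\mu$ be an ergodic $\phi$-invariant probability measure with $\mathrm{supp}(\mu)\subset\Fix(H)$ and $\rho_\mu(\phi)=0$. Then $\Fix(G)\neq\emptyset$.
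\end{teo}

An element of $\Diff_0^1(\T^2)$ is called {\it irrotational} if one of its lifts has rotation vector $(0,0)$ for all invariant probability measures. The other two fixed point theorems for the torus in \cite{FR} (Theorems 1.3 and 1.5 there) follow quickly from Theorem \ref{teo:main}. We recall the deductions at the end.

\begin{teo}\label{teo:irr}
A nilpotent subgroup of $\Diff^1_0(\T^2)$ whose elements are all irrotational has a global fixed point.
\end{teo}

\begin{teo}\label{teo:der}
Let $G\subset\Diff^1(\T^2)$ be a nilpotent group, with successive derived groups $G'$, $G''$, $G'''$. Then $\Fix(G''')\ne\emptyset$. If $G\subset\Diff^1_+(\T^2)$ then $\Fix(G'')\ne\emptyset$, and if $G\subset\Diff^1_0(\T^2)$ then $\Fix(G')\ne\emptyset$.
\end{teo}

We quote two results of surface dynamics. Both concern the plane, both predate \cite{FR}, and both are also taken for granted there. The first is Rib\'on's theorem that a finitely generated nilpotent group with a bounded orbit has a fixed point (Theorem \ref{teo:plane}). The second is the Gambaudo--Kolev theorem that a periodic orbit is linked with a fixed point (Theorem \ref{teo:link}). Their published proofs involve Nielsen--Thurston theory, and we do not simplify them. The problem specific to the torus is that the hypotheses supply no bounded orbit: the lifted orbits of $\mu$-typical points can be unbounded even though the rotation vector vanishes \cite{KT}.

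Firmo and Rib\'on overcome this with a Thurston decomposition of the group relative to the possibly infinite set $\mathrm{supp}(\mu)$. By examining the reducing curves they arrive at the case where $H$ is isotopically trivial relative to that set. They then lift all of $H$ to the universal covering of a complementary component, treating discs and annuli separately. Their proof also calls on an invariant subsurface lemma from \cite{FHP1}, a version of Atkinson's lemma, the Brown--Kister theorem and Theorem \ref{teo:franks}. Rib\'on's later localization result in the plane \cite[Proposition 3.3]{Ri2} likewise goes through a Thurston decomposition.

None of these additional tools appears below, because we never need to lift all of $H$ to such a covering. We lift $G$ to $\R^2$ and, among suitably linked fixed points of the lift of $\phi$, choose a point $p$ whose stabilizer $S$ is maximal. Linking keeps the orbit of $p$ under the normalizer of $S$ bounded. If that orbit were infinite, two of its points would be close, and this would allow us to lift $S$ together with one more element and so to find a larger stabilizer. Hence $S$ has finite index in its normalizer. In a finitely generated nilpotent group this means that $S$ has finite index, so the whole orbit of $p$ is finite.

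Several ingredients are borrowed. The closing argument in Lemma \ref{lem:closing} goes back to Franks \cite{Fr}. Applying the linking theorem to a closed-up orbit, and building rays from translates of a path, is the method of \cite[Lemma 5.11]{FR}; see also \cite[Proposition 5.3]{FHP1}. Lifts with compact fixed point set are used throughout \cite{FHP1,Ri1}, and Lemma \ref{lem:compact} is our counterpart of \cite[Lemma 5.7]{FR}. Lemma \ref{lem:conj} rests on Handel's observation about non-isolated fixed points of $C^1$ maps \cite[Lemma 4.1]{Ha}. Linking was used to confine the orbits of a centralizer in \cite{BLFM}. What we add is the maximal stabilizer argument, the bound for normalizers that it requires (Lemma \ref{lem:bounded}), and an elementary treatment of invariant loops (Lemma \ref{lem:loop}).

\section{Preliminaries}

We write $[g,h]=ghg^{-1}h^{-1}$. A finitely generated nilpotent group $\Gamma$ is polycyclic \cite[Theorem 17.2.2]{KM}. Thus all its subgroups are finitely generated, and every non-empty family of subgroups has a maximal member. We also need the following standard fact.

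\begin{lem}\label{lem:normalizer}
Let $S$ be a subgroup of a finitely generated nilpotent group $\Gamma$ and let $N$ be its normalizer. If $S$ has finite index in $N$, then $S$ has finite index in $\Gamma$.
\end{lem}

\begin{proof}
Let $(Z_j)_{j\geq0}$ be the upper central series of $\Gamma$ and put $S_j=SZ_j$. Then $S_0=S$, each $S_j$ is normal in $S_{j+1}$, and $S_j=\Gamma$ for large $j$. Suppose that $S$ has finite index $m$ in $S_j$. The finitely generated group $S_j$ has finitely many subgroups of index $m$, and the conjugates of $S$ by elements of $S_{j+1}$ are among them. Hence $N\cap S_{j+1}$ has finite index in $S_{j+1}$, and therefore so does $S$.
\end{proof}

Next we state the two planar results. The first was proved for abelian groups by Franks, Handel and Parwani \cite{FHP1}.

\begin{teo}[Rib\'on {\cite[Theorem 1.3]{Ri1}}]\label{teo:plane}
A finitely generated nilpotent subgroup of $\Diff^1_+(\R^2)$ that leaves a non-empty compact set invariant has a global fixed point.
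\end{teo}

\begin{defi}
Let $O\subset\R^2$ be finite and let $p\notin O$. A {\it ray} from $p$ is a continuous map $\gamma:[0,\infty)\to\R^2\setminus O$ that starts at $p$ and tends to infinity. Let $g$ be a homeomorphism of $\R^2$ with $g(O)=O$ and $g(p)=p$. We say that $g$ {\it preserves} $\gamma$ relative to $O$ if $\gamma$ and $g\gamma$ are joined by a proper homotopy in $\R^2$ that avoids $O$ and keeps the initial point fixed. If $g$ preserves no ray from $p$, we say that $p$ is {\it linked} with $O$ under $g$.
\end{defi}

The homeomorphisms that preserve a given ray relative to $O$ form a group.

\begin{teo}[Gambaudo \cite{Ga}, Kolev \cite{Ko}; in this form {\cite[Proposition 5.3]{FHP1}}]\label{teo:link}
Let $O$ be a periodic orbit of $g\in\Homeo_+(\R^2)$ with at least two points. Then some fixed point of $g$ is linked with $O$ under $g$.
\end{teo}

\section{Rotational properties}

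From now on $G$, $H$, $\phi$ and $\mu$ are as in Theorem \ref{teo:main}. We denote by $f$ the lift of $\phi$ with $\rho_\mu(f)=(0,0)$, and we put
\[ K=\mathrm{supp}(\mu),\qquad X=\pi^{-1}(K),\qquad F=\Fix(f). \]
The sets $X$ and $F$ are closed, and invariant under $f$ and $\Z^2$. In this section we draw two consequences from the hypotheses on $\mu$. The first selects a lift of $H$.

\begin{lem}\label{lem:lift}
Every element of $H$ has a lift that fixes $X$ pointwise.
\end{lem}

\begin{proof}
If $h$ is a lift of an element of $H$, then $h(x)=x+c_h(\pi(x))$ on $X$ for a continuous function $c_h:K\to\Z^2$. Writing $\Delta c=c\circ\phi-c$, we have $c_{[f^{-1},h]}=\Delta c_h$. The lifts of the elements of $G$ form a central extension of $G$, hence a nilpotent group. So $\Delta^m c_h=0$ for some $m\geq1$.

A bounded function $c$ with $\Delta^2c=0$ satisfies $c\circ\phi^k=c+k\Delta c$ for all $k$, which forces $\Delta c=0$. By descending induction, $\Delta c_h=0$. By ergodicity $c_h$ is constant almost everywhere, and by continuity it is constant on $K$. Subtracting this constant from $h$ gives the required lift.
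\end{proof}

The second consequence is that orbits in $X$ can be closed up by small perturbations.

\begin{lem}\label{lem:closing}
Let $a\in X$, $0<r<1/2$ and $V=B(a,r)+\Z^2$. There is $\eta\in\Homeo_+(\R^2)$, with compact support in $V$, such that $\eta f$ has a periodic orbit contained in $X$.
\end{lem}

\begin{proof}
Identify $D=B(a,r)$ with its projection, so that $\mu(D)>0$. For almost every $x\in D\cap X$ there is a least $\tau(x)\ge1$ with $f^{\tau(x)}(x)\in V$. Write
\[ f^{\tau(x)}(x)=R(x)+v(x),\qquad R(x)\in D,\quad v(x)\in\Z^2 . \]
Since $\mu$ is ergodic, Kac's formula shows that $f^{\tau(x)}(x)-x$ is integrable over $D$, with integral $\rho_\mu(f)=(0,0)$. The return map $R$ preserves $\mu|_D$, so $\int_D v\,d\mu=(0,0)$.

The mean of an integrable function with values in $\R^2$ is a convex combination of finitely many of its values. As $v$ takes integer values and has mean zero, the coefficients can be chosen rational. Thus there are points $x_1,\dots,x_m\in D\cap X$, with repetitions allowed, such that $v(x_1)+\dots+v(x_m)=(0,0)$. Take $m\geq1$ minimal. Then the vectors $w_j=\sum_{i<j}v(x_i)$, $1\le j\le m$, are distinct.

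With indices modulo $m$, the first return of $x_j+w_j$ to $V$ is $R(x_j)+w_{j+1}$. Choose $\eta$ compactly supported in the union of the disjoint discs $D+w_j$, and sending $R(x_j)+w_{j+1}$ to $x_{j+1}+w_{j+1}$ for each $j$. The $\eta f$-orbit of $x_1$ is periodic and lies in $X$.
\end{proof}

\section{Proof of the theorems}

Since $\T^2$ is compact, it is enough to prove Theorem \ref{teo:main} for the finitely generated subgroups $G_1\subset G$ that contain $\phi$. They satisfy $G_1=\langle G_1\cap H,\phi\rangle$, so we may assume that $G$ is finitely generated. Let $\tilde H$ be the group of lifts given by Lemma \ref{lem:lift}. It is normalized by $f$, and $\tilde G=\langle\tilde H,f\rangle$ is a finitely generated nilpotent subgroup of $\Diff^1_+(\R^2)$.

{\it Until the end of the proof of Theorem \ref{teo:main} we suppose that $\Fix(\tilde G)=\emptyset$.} By Theorem \ref{teo:plane},
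\begin{equation}\label{eq:unb}
\text{every $\tilde G$-orbit is unbounded.}\tag{$*$}
\end{equation}
In particular every $f$-orbit in $X$ is unbounded. It follows that $K$ is infinite, for otherwise it would be a periodic orbit with zero rotation vector and its lifts would be $f$-periodic. We fix a non-isolated point $a$ of $X$. It also follows that $X\cap F=\emptyset$. By periodicity we can fix $\delta\in(0,1/2)$ such that
\[ |f(z)-z|>2\delta\quad\text{whenever}\quad \mathrm{dist}(z,X)\le2\delta . \]

Apply Lemma \ref{lem:closing} with $r\le\delta$. Each component of $V$ is $\eta$-invariant and disjoint from its $f$-image, so $\Fix(\eta f)=F$. By Theorem \ref{teo:link}, some point of $F$ is linked with the periodic orbit. After conjugating $\eta$ by an integer translation, this point lies in $[0,1]^2$. Letting $r$ tend to $0$ along a suitable sequence $(r_n)$, we obtain:
\begin{itemize}
\item maps $f_n=\eta_nf$, where $\eta_n$ has compact support in $V_n=B(a,r_n)+\Z^2$;
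\item periodic orbits $O_n\subset X$ of $f_n$;
\item a convergent sequence of points $p_n\in F$, with $p_n$ linked with $O_n$ under $f_n$.
\end{itemize}

\begin{defi}
Let $P$ be the set of points of $F$ that are linked with $O_n$ under $f_n$ for all large $n$. A {\it Nielsen path} for $g\in\tilde G$ is a path $\alpha$ in $\R^2\setminus X$, with endpoints fixed by $g$, such that $g\alpha$ is homotopic to $\alpha$ in $\R^2\setminus X$ relative to the endpoints.
\end{defi}

\begin{rem}\label{rem:short}
For $p\in F$ the disc $B(p,\delta)$ misses $X$ and every $V_n$. Each $g\in\tilde G$ is uniformly continuous. So there is $\varepsilon_g\in(0,\delta)$ such that any segment $[p,q]$ of length at most $\varepsilon_g$, with $p,q\in F\cap\Fix(g)$, is a Nielsen path for $g$ through a homotopy in $B(p,\delta)$.
\end{rem}

\begin{lem}\label{lem:P}
The set $P$ is non-empty. If a Nielsen path for $f$ starts in $P$, then it ends in $P$.
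\end{lem}

\begin{proof}
Let $\alpha$ be a Nielsen path for $f$ from $p$ to $q$, and suppose that its homotopy misses $V_n$. Then $f_n\alpha=f\alpha$ is homotopic to $\alpha$ in $\R^2\setminus O_n$. If $f_n$ preserves a ray $\gamma$ from $q$, it preserves the ray formed by $\alpha$ followed by $\gamma$. Hence $q$ is linked with $O_n$ if $p$ is.

A given homotopy has compact image in $\R^2\setminus X$, so it misses $V_n$ for large $n$. This proves the second assertion. By Remark \ref{rem:short}, the previous paragraph also applies to the segment from $p_n$ to $\lim_k p_k$ for all large $n$. Therefore $\lim_k p_k\in P$.
\end{proof}

The next two lemmas show that each point of $P$ determines a lift of $f$ with compact fixed point set.

\begin{lem}\label{lem:loop}
Let $\alpha$ be a Nielsen path for $f$ from $p\in P$ to $p+v$, where $v\in\Z^2$. Then $v=0$ and the loop $\alpha$ is null-homotopic in $\R^2\setminus X$.
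\end{lem}

\begin{proof}
Suppose $v\neq0$. The paths $\alpha,\ \alpha+v,\ \alpha+2v,\dots$ form a ray from $p$, and the translates of the homotopy from $\alpha$ to $f\alpha$ form a proper homotopy. It misses $X$ and, for large $n$, the periodic set $V_n$. Then $f_n$ preserves this ray, contrary to $p\in P$. So $\alpha$ is a loop.

Suppose that $\alpha$ is not null-homotopic in $\R^2\setminus X$. Say that a finite set $Y\subset X$ {\it detects} $\alpha$ if $\alpha$ is not null-homotopic in $\R^2\setminus Y$. Such sets exist. Indeed, take a compact connected polygonal surface in $\R^2\setminus X$ containing $\alpha$, fill in the holes that miss $X$, and pick a point of $X$ in each remaining hole. The complement of these points retracts onto the filled surface, which is disjoint from $X$.

Let $B$ be an open round disc containing $\alpha$. If $Y$ detects $\alpha$, then so does $Y\cap B$, because the inclusion $B\setminus Y\to\R^2\setminus(Y\cap B)$ is a homotopy equivalence. So does $f^k(Y)$ for every $k\in\Z$, because $f^k\alpha$ is homotopic to $\alpha$ in $\R^2\setminus X$. A detecting set $Y$ of least cardinality therefore satisfies $f^k(Y)\subset B$ for all $k$. Since $Y\neq\emptyset$, this contradicts \eqref{eq:unb}.
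\end{proof}

\begin{lem}\label{lem:compact}
Let $p\in P$, let $U$ be the component of $\R^2\setminus X$ containing $p$, and let $\varpi:\hat U\to U$ be its universal covering. Let $\hat f$ be a lift of $f|_U$ that fixes a point over $p$. Then $\Fix(\hat f)$ is compact and $\varpi(\Fix(\hat f))\subset P$.
\end{lem}

\begin{proof}
A path between two fixed points of $\hat f$ projects to a Nielsen path for $f$. So $\varpi(\Fix(\hat f))\subset P$ by Lemma \ref{lem:P}, and $\pi\varpi$ is injective on $\Fix(\hat f)$ by Lemma \ref{lem:loop}.

Choose finitely many $\hat z_i\in\Fix(\hat f)$ whose images in $\T^2$ are $\varepsilon_f$-dense in $\pi\varpi(\Fix(\hat f))$. Let $\hat B_i$ be the lift through $\hat z_i$ of the closed disc of radius $\varepsilon_f$ about $\varpi(\hat z_i)$. Any $\hat z\in\Fix(\hat f)$ has the same image in $\T^2$ as a point $\hat y$ of some $\hat B_i$. Then $\varpi(\hat y)\in F$, so $\hat f(\hat y)=\hat y$ by Remark \ref{rem:short}, and $\hat z=\hat y$ by injectivity. Thus the closed set $\Fix(\hat f)$ lies in the compact set $\bigcup_i\hat B_i$.
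\end{proof}

We now bring in $\tilde H$. Its elements fix $O_n$ pointwise, and they commute with the perturbations up to isotopy.

\begin{lem}\label{lem:conj}
Let $h\in\tilde H$. For all large $n$, the maps $f_n$ and $h\eta_nh^{-1}f$ agree on $O_n\cup F$ and preserve, relative to $O_n$, the same rays from points of $F$.
\end{lem}

\begin{proof}
The maps $h_t=(1-t)Id+th$, $t\in[0,1]$, fix $X$ pointwise and commute with the integer translations. Since $a$ is a limit of other fixed points of $h$, the derivative $dh(a)$ has the eigenvalue $1$. Its other eigenvalue is $\det dh(a)>0$. Hence every $dh_t(a)$ is invertible, and there is $c>0$ such that $|dh_t(a)u|\ge2c|u|$ for all $t$ and $u$. Choose a disc $D=B(a,r)$, with $r\le\delta$, on which $\|dh-dh(a)\|\le c$. Then $|h_t(x)-h_t(y)|\geq c|x-y|$ on $D$, so every $h_t$ is injective there.

For large $n$ we have $h_t(B(a,r_n))\subset D$ for all $t$. Then $h_t$ embeds $V_n$ in $D+\Z^2$, and injectivity on $D$ gives $h_t(V_n)\cap X=V_n\cap X$. Define
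\[ \eta^t=h_t\,\eta_n\,(h_t|_{V_n})^{-1}\ \text{ on } h_t(V_n),\qquad \eta^t=Id\ \text{ elsewhere}. \]
This is an isotopy from $\eta_n$ to $h\eta_nh^{-1}$. It is supported in a compact subset of $D+\Z^2$, so it fixes $F$ pointwise. If $x\in f(O_n)$, then $x$ and $\eta_n(x)$ both lie in $X$, whence $\eta^t(x)=\eta_n(x)$. Thus all the homeomorphisms $\eta^tf$ agree with $f_n$ on $O_n\cup F$ and outside a fixed compact set. For a ray $\gamma$ from a point of $F$, the family $\eta^tf\gamma$ is therefore a proper homotopy that avoids $O_n$ and keeps the initial point fixed.
\end{proof}

\begin{lem}\label{lem:bounded}
Let $p\in P$, let $S$ be its stabilizer in $\tilde G$, and let $N$ be the normalizer of $S$ in $\tilde G$. Then the orbit $Np$ is bounded.
\end{lem}

\begin{proof}
Since $f\in S$ and $\tilde G=\tilde H\langle f\rangle$, we have $Np=(N\cap\tilde H)p$. Let $\Sigma$ be a finite symmetric generating set of $N\cap\tilde H$. Fix $n$ so large that $p$ is linked with $O_n$ under $f_n$ and Lemma \ref{lem:conj} holds for each $h\in\Sigma$. Let $E$ be the set of points $q\in\Fix(S)$ from which there is a ray preserved, relative to $O_n$, both by $f_n$ and by every element of $S\cap\tilde H$. Then $p\notin E$. It suffices to show that $\Fix(S)\setminus E$ is bounded and invariant under $\Sigma$.

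Fix finitely many generators of $S\cap\tilde H$. These maps and $f_n$ move points by at most some constant $M$. If $q\in\Fix(S)$ and $|q|>M+\max_{x\in O_n}|x|$, then straight-line homotopies show that each of them preserves the ray $t\mapsto(1+t)q$. So $q\in E$, and $\Fix(S)\setminus E$ is bounded.

The set $\Fix(S)$ is $N$-invariant and $\Sigma$ is symmetric, so it remains to check that $h(E)\subset E$ for $h\in\Sigma$. Let $q\in E$, with ray $\gamma$. The ray $h\gamma$ is preserved by $h(S\cap\tilde H)h^{-1}=S\cap\tilde H$ and by
\[ hf_nh^{-1}=(h\eta_nh^{-1}f)\,[f^{-1},h] . \]
The commutator $[f^{-1},h]$ lies in $S$ because $f\in S$ and $h\in N$, and it lies in $\tilde H$ because $\tilde H$ is normal. Hence $h\eta_nh^{-1}f$ preserves $h\gamma$, and so does $f_n$ by Lemma \ref{lem:conj}. Thus $h(q)\in E$.
\end{proof}

\subsection*{Proof of Theorem \ref{teo:main}}

Choose $p\in P$ whose stabilizer $S$ in $\tilde G$ is maximal among the stabilizers of points of $P$, and let $N$ be the normalizer of $S$. By \eqref{eq:unb}, the index of $S$ in $\tilde G$ is infinite. By Lemma \ref{lem:normalizer}, so is its index in $N$. Therefore $Np$ is an infinite subset of $\Fix(S)\subset F$, and it is bounded by Lemma \ref{lem:bounded}.

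By Remark \ref{rem:short}, there are two distinct points $g_1(p),g_2(p)$, with $g_1,g_2\in N$, so close that the segment between them is a Nielsen path for each of finitely many generators of $S$. It is then a Nielsen path for all of $S$. Apply $g_1^{-1}$, which leaves $X$ invariant and normalizes $S$. We obtain a path $\alpha$ from $p$ to $g(p)$, where $g=g_1^{-1}g_2\in N\setminus S$, which is a Nielsen path for every element of $S$.

The component $U$ of $\R^2\setminus X$ containing $\alpha$ is invariant under $S$ and $g$. Its universal covering $\hat U$ is diffeomorphic to $\R^2$. Lift $\alpha$ to a path from $\hat p$ to $\hat q$. Let $\hat S$ be the group of those lifts of the maps $s|_U$, $s\in S$, that fix $\hat p$. Since $\alpha$ is a Nielsen path, $\hat S$ is also the group of those lifts that fix $\hat q$. Consequently the lift $\hat g$ of $g|_U$ that sends $\hat p$ to $\hat q$ normalizes $\hat S$.

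The group $\hat G=\langle\hat S,\hat g\rangle\subset\Diff^1_+(\hat U)$ is finitely generated. It is also nilpotent. Indeed, a sufficiently deep term of its lower central series consists of covering transformations, because $\tilde G$ is nilpotent. That term lies in $\hat S$, because $\hat G/\hat S$ is cyclic. So it fixes $\hat p$ and is trivial.

The set $\Fix(\hat S)$ is $\hat G$-invariant and contains $\hat p$. It is a closed subset of $\Fix(\hat f)$, where $\hat f\in\hat S$ is the lift of $f$. By Lemma \ref{lem:compact} it is compact and projects into $P$. Theorem \ref{teo:plane} now gives a fixed point of $\hat G$. Its projection is a point of $P$ whose stabilizer contains both $S$ and $g$, contradicting the maximality of $S$. Hence $\tilde G$ has a fixed point, and so does $G$. \qed

\subsection*{Proof of Theorem \ref{teo:irr}}

By compactness we may assume that the group is finitely generated. It is then the last term of a series $\{Id\}=G_0\lhd G_1\lhd\dots\lhd G_m$ with $G_{j+1}=\langle G_j,\phi_j\rangle$. If the compact $\phi_j$-invariant set $\Fix(G_j)$ is non-empty, it carries an ergodic $\phi_j$-invariant probability measure. Its rotation vector vanishes, so $\Fix(G_{j+1})\neq\emptyset$ by Theorem \ref{teo:main}. The result follows by induction. \qed

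\subsection*{Proof of Theorem \ref{teo:der}}

We follow \cite{FR}. Suppose first that $G\subset\Diff^1_0(\T^2)$. Any $\psi\in G'$ has a lift $g$ in the derived group of a finitely generated nilpotent group $\Gamma$ of lifts of elements of $G$. In such a group the word length of $g^n$ is $o(n)$ for every $g\in\Gamma'$ (see \cite{Os}). Each generator moves points a bounded distance, so $\sup|g^n-Id|=o(n)$. For every $\psi$-invariant probability measure $\nu$ we get $n\rho_\nu(g)=\rho_\nu(g^n)=o(n)$. Thus $\psi$ is irrotational, and Theorem \ref{teo:irr} applies to $G'$.

In $\mathrm{PSL}(2,\Z)\cong(\Z/2)*(\Z/3)$ the centralizer of a non-trivial element is cyclic. Hence its nilpotent subgroups are cyclic, and those of $\mathrm{SL}(2,\Z)$ are abelian. So if $G\subset\Diff^1_+(\T^2)$, then $G'$ acts trivially on homology and lies in $\Diff^1_0(\T^2)$, and the first case applies to $G'$. In general $G'\subset\Diff^1_+(\T^2)$, and the second case applies to $G'$. \qed

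\end{document}
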